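\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\M}{\mathcal M(n,N)}
\newcommand{\D}{\mathcal D}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}

\begin{document}
\title{Sharp Monotonicity Formulas for Bakry-Emery Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all parameters for which the first monotonicity formula of Song-Wei-Wu holds under nonnegative $N$-Bakry-Emery Ricci curvature, for every $0\le N\le\infty$ and with no assumption on the potential or on the decay of the Green's function. The formulas follow from one convexity theorem, and a converse to that theorem shows that they are optimal.
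\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g,e^{-f}dvol)$ be a complete connected smooth metric measure space with $n\ge3$. Its Laplacian is $\Delta_f=\Delta-\nabla f\cdot\nabla$, and its Bakry-Emery Ricci tensors are
\[
\Ric_f^N=\Ric+\Hess f-\frac1N\,df\otimes df,\qquad 0\le N\le\infty .
\]
As usual $f$ is constant if $N=0$, and $\Ric_f=\Ric_f^\infty$. We write $\M$ for the class of $f$-nonparabolic spaces with $\Ric_f^N\ge0$, and $G$ for the minimal positive Green's function with a pole $x_0$.

Colding \cite{C} and Colding-Minicozzi \cite{CM} found monotone quantities along the level sets of $G$ when $\Ric\ge0$. Song-Wei-Wu \cite{SWW} extended them to weighted spaces. For $k>2$, $b=G^{\frac1{2-k}}$ and $l,p\in\mathbb R$, they studied
\[
A(r)=r^{1-l}\int_{b=r}|\nabla b|^{1+\beta}e^{-f},\qquad
V(r)=r^{p-l}\int_{b\le r}\frac{|\nabla b|^{2+\beta}}{b^p}e^{-f}.
\]
We always take $\beta>0$. We call $p$ \emph{admissible} if $(n-2)(k-p)>\beta(k-n)$, which is the condition for $V$ to converge at the pole. Put
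\[
m=n+N,\qquad \beta_0=\frac{m-2}{m-1},\qquad q=\frac\beta{\beta_0},\qquad \tau=\beta\,\frac{m-k}{m-2},
\]
with $\beta_0=1$ and $\tau=\beta$ if $N=\infty$. The main theorem of \cite{SWW}, Theorem 1.2 there, says that $A-(3k-p-l-2)V$ is nondecreasing for every admissible $p$ if $b$ is proper and
\begin{equation}\label{old}
k\ge m,\qquad k\le l\le 2k-2,\qquad \beta\ge2 .
\end{equation}

Smaller $\beta$ are known to be allowed when $k=l=m<\infty$. For $N=0$ the range $\beta\ge\beta_0$ is in \cite{CM}; see \cite{AM,AFM} for capacitary potentials. Gigli-Violo \cite{GV} proved the monotonicity of $A$ in this range on $\mathrm{RCD}(0,m)$ spaces. Wang-Wu \cite{WW}, following Manea \cite{Ma}, reach the same threshold on closed weighted manifolds of positive curvature. Here we determine the exact range of all the parameters, including the case $N=\infty$.

We start with a gradient estimate which needs no control of $f$.

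\begin{prop}\label{grad}
If $\Ric_f\ge0$ and $M$ is $f$-nonparabolic, then for each $T>0$ there is a constant $C$ with $|\nabla G|\le CG$ on $\{G\le T\}$.
\end{prop}

This will allow us to drop the assumption that $b$ is proper.

All integrals involving the geometry of the level sets are taken over $\{\nabla b\ne0\}$. There we let $\nu=\nabla b/|\nabla b|$. We let $\II$ be the second fundamental form of the level sets, $H$ its trace, $H_f=H-\lp\nabla f,\nu\rp$, and $\nabla^T$ the tangential gradient. Our remainder term is
\[
\D=|\II|^2+\Ric_f(\nu,\nu)-\frac{H_f^2}{m-1}+\beta\,\big|\nabla^T\log|\nabla b|\big|^2 .
\]
It is nonnegative on $\M$, see (\ref{Dpos}). For $\beta\ge\beta_0$ the function $A$ agrees almost everywhere with a locally Lipschitz function. We use this representative, and inequalities for derivatives hold for almost every $r$.

\begin{theo}\label{main}
Let $0\le N\le\infty$. The function $A-(3k-p-l-2)V$ is nondecreasing for every admissible $p$ and every space in $\M$ if and only if either
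\begin{equation}\label{range1}
k\ge m,\qquad \beta\ge\beta_0,\qquad k+\tau\le l\le 2k-2-\tau,
\end{equation}
or
\begin{equation}\label{range2}
k<m,\qquad \beta>\beta_0,\qquad (l-k)(2k-2-l)\ge\tau\beta_0\,\frac{(k-1)\beta-k+2}{\beta-\beta_0}.
\end{equation}
In both cases
\begin{equation}\label{first}
\big(A-(3k-p-l-2)V\big)'(r)\ge\beta r^{p-l-1}\int_{b\le r}b^{2-p}|\nabla b|^\beta\,\D\,e^{-f}.
\end{equation}
\end{theo}

Since $\tau<0$ for $k>m$, the interval for $l$ in (\ref{range1}) is then strictly larger than the one in (\ref{old}). The remainder in \cite{SWW} also contains a square involving $\partial_\nu|\nabla b|$. We spend that term to enlarge the range.

One can also fix $p$ and let the coefficient of $V$ vary. Put
\[
\gamma=\frac{(k-1)\beta+k-l}{k-2},\qquad \Gamma=\frac{(k-1)\beta+k-p}{k-2},\qquad \sigma=\Gamma-\gamma=\frac{l-p}{k-2},
\]
\[
J(y)=\int_1^\infty\frac{(1+y(s-1))^q}{s^{\Gamma+1}}\,ds,\qquad
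\alpha_*=(k-2)\sup_{y>1}\frac{qy-\gamma}{|\sigma J(y)-1|}.
\]

\begin{theo}\label{all}
Let $0\le N\le\infty$, let $p$ be admissible and $\alpha\in\mathbb R$. Then $A-\alpha V$ is nondecreasing on every space in $\M$ if and only if $\beta\ge\beta_0$ and either
\[
l\ge k+\tau\ \text{ and }\ \alpha\ge\alpha_*,\qquad\text{or}\qquad l<p\ \text{ and }\ \alpha\le-\alpha_* .
\]
In these cases $0<\alpha_*<\infty$. If $l=k+\tau$, then $\alpha_*=k+l-p-2$.
\end{theo}

So below $\beta_0$ no choice of $k,l,p,\alpha$ works. For $k=l=n$ and $N=0$, the constants $2(n-1)$ of \cite{C} and $2(n-2)$ of \cite{CM} are the smallest possible.

The next theorem extends \cite[Theorem 1.3]{SWW}.

\begin{theo}\label{third}
Let $0\le N\le\infty$, $\beta\ge\beta_0$, and let $p$ be admissible. Then $A$ is nonincreasing on every space in $\M$ if and only if $l\ge k+\tau$, and the same is true of $V$. For such $l$,
\begin{equation}\label{Aprime}
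A'(r)\le-\beta r^{k-3}\int_{b\ge r}b^{4-k-l}|\nabla b|^\beta\,\D\,e^{-f}.
\end{equation}
If $0<\beta<\beta_0$ and $l=k+\tau$, then (\ref{Aprime}) fails on some space in $\M$.
\end{theo}

For finite $N$ and proper $b$, the monotonicity of $A$ at $l=k+\tau$ is a reparametrization of that in \cite{GV}. The case $N=\infty$ is not covered by \cite{GV} or \cite{SWW}. Example \ref{small} shows that for $n\ge6$ and small $\beta$ even the inequality $A'\le0$ can fail under $\Ric\ge0$. We do not know the least $\beta$ for which $A'\le0$, without the remainder, always holds.

Behind these results is a nonlinear inequality for
\[
\Phi(t)=\int_{G=t}|\nabla G|^{1+\beta}e^{-f},\qquad \psi=\Phi^{1/q}.
\]

\begin{theo}\label{convex}
If $\beta\ge\beta_0$, then on every space in $\M$ the function $\psi$ is positive and convex on $(0,\infty)$, and $\psi(0+)=0$. Conversely, any smooth function with these properties agrees on any given interval $(0,T_0]$ with the function $\psi$ of a rotationally symmetric space in $\M$ on which $b$ is proper.
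\end{theo}

The direct part is modelled on the classical convexity of $L^q$ means of subharmonic functions, which goes back to Hardy and F.~Riesz (see \cite{HK}). It is combined with the subharmonicity of $|\nabla G|^{\beta_0}$, due in $\mathbb R^n$ to Stein-Weiss \cite{SW}. The formulas in the papers above come from differential inequalities that are linear in $\Phi$.

Section 2 contains the facts we need about $G$ and the proof of Proposition \ref{grad}. The two halves of Theorem \ref{convex} are proved in Sections 3 and 4. In Section 5 we deduce Theorems \ref{main}--\ref{third}. Section 6 discusses $N=\infty$ and ends with the example for small $\beta$.

\section{Green's function}

Write $d\mu=e^{-f}dvol$ and $W=|\nabla G|$. We normalize by $\Delta_fG=-\delta_{x_0}$ with respect to $\mu$; other normalizations only rescale the quantities above. Let $\Omega_j\ni x_0$ be an exhaustion by smooth relatively compact domains. Let $G_j$ be their Dirichlet Green's functions, extended by zero, so that $G_j\uparrow G$.

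By the maximum principle, $G$ is bounded outside any neighborhood of $x_0$. Near $x_0$ it is comparable to $d^{2-n}$ and $W$ is comparable to $d^{1-n}$ \cite{GS}. Hence for large $T$ the set $\{G\ge T\}$, with the pole included, is compact, and
\begin{equation}\label{pole}
W\le CG^{\frac{n-1}{n-2}}\quad\text{on }\{G\ge T\}.
\end{equation}
Other level sets need not be compact. The following cutoff functions make up for this.

\begin{lem}\label{cutoff}
For each $s>0$ there are locally Lipschitz functions $0\le\chi_j\uparrow1$ which vanish on $\{G\ge s\}\setminus\Omega_j$ and satisfy $\int|\nabla\chi_j|^2d\mu\to0$. Moreover $\int_{G\le T}W^2d\mu<\infty$ for all $T$, and
\begin{equation}\label{flux}
\int_{G=t}We^{-f}=1\quad\text{for almost every }t>0 .
\end{equation}
\end{lem}

\begin{proof}
The function $h_j=G-G_j$ is $f$-harmonic in $\Omega_j$, also at $x_0$, and decreases to $0$ locally uniformly. For $i>j$, Green's formula gives $\int|\nabla(G_i-G_j)|^2d\mu=(G_i-G_j)(x_0)$. By Fatou's lemma,
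\[
\int|\nabla h_j|^2d\mu\le h_j(x_0)\to0 .
\]
So we can take $\chi_j=(1-h_j/s)_+$. Since $G=G_1+h_1$, the function $W$ is square integrable away from the pole.

Let $\eta\in C_c^\infty(s,\infty)$ and $\zeta(t)=\int_0^t\eta$. Testing the equation for $G$ with $\chi_j\zeta(G)$ gives
\[
\int\chi_j\eta(G)W^2d\mu+\int\zeta(G)\lp\nabla\chi_j,\nabla G\rp d\mu=\chi_j(x_0)\int_0^\infty\eta\,dt .
\]
The second integral tends to $0$. Away from $x_0$ this follows from the Cauchy-Schwarz inequality, and near $x_0$ we have $\nabla\chi_j\to0$ uniformly and $W\in L^1$. Thus $\int\eta(G)W^2d\mu=\int\eta\,dt$, which is (\ref{flux}) by the co-area formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grad}]
Let $P_s$ be the heat semigroup of $\Delta_f$ and let $\mathcal G=\int_0^\infty P_s\,ds$ be the Green operator. If $\zeta\ge0$ is continuous with compact support, then
\begin{equation}\label{pot}
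\mathcal G\zeta\le CG\quad\text{on }M .
\end{equation}
Indeed, this is clear on a compact neighborhood of $\operatorname{supp}\zeta\cup\{x_0\}$. It extends to $M$ by the maximum principle for the Dirichlet potentials in $\Omega_j$.

We may assume that $\{G\ge T\}$ is compact. Choose a smooth $F$ with $0\le F(t)\le t$, $F(t)=t$ for $t\le T$, and $F$ constant on $[T+1,\infty)$. Then $\zeta=-\Delta_fF(G)$ lies in $C_c^\infty(M)$. The function $h=F(G)-\mathcal G\zeta$ is $f$-harmonic on $M$, and $|h|\le CG$ by (\ref{pot}). The maximum principle gives $|h|\le Ch_j$ in $\Omega_j$, so $h=0$.

On a complete space with $\Ric_f\ge0$ one has Bakry's estimate $|\nabla P_s\zeta|\le P_s|\nabla\zeta|$ for $\zeta\in C^\infty_c(M)$ \cite[Section 3.2]{BGL}. Integrating in $s$ and using (\ref{pot}), we get $|\nabla F(G)|\le\mathcal G|\nabla\zeta|\le CG$.
\end{proof}

Since $\Ric_f\ge\Ric_f^N$, Proposition \ref{grad} applies on $\M$. Together with (\ref{pole}) and (\ref{flux}) it gives, for almost every $t$,
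\begin{equation}\label{growth}
0<\Phi(t)\le Ct^\beta\ \ (t\le1),\qquad 0<\Phi(t)\le Ct^{q_n}\ \ (t\ge1),
\end{equation}
where $q_n=\beta\frac{n-1}{n-2}\ge q$. Note that $p$ is admissible exactly when $\Gamma>q_n$.

\section{The $f$-Laplacian of $|\nabla G|^\beta$}

\begin{lem}
On $\{W>0\}$ we have $\partial_\nu W=-WH_f$ and
\begin{equation}\label{bochner}
\Delta_fW^\beta=\beta W^\beta\big(\D+(\beta-\beta_0)H_f^2\big).
\end{equation}
If $\II_0$ is the trace-free part of $\II$, then
\begin{equation}\label{Dpos}
\D\ge|\II_0|^2+\Ric_f^N(\nu,\nu)+\beta|\nabla^T\log W|^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla G=-W\nu$, the first identity is the equation $\Delta_fG=0$. Also
\[
|\Hess\,G|^2=W^2|\II|^2+|\nabla^TW|^2+|\nabla W|^2 .
\]
The Bochner formula $\frac12\Delta_fW^2=|\Hess\,G|^2+\Ric_f(\nabla G,\nabla G)$ therefore becomes
\[
\Delta_fW=W\big(|\II|^2+|\nabla^T\log W|^2+\Ric_f(\nu,\nu)\big).
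\]
We have $|\nabla\log W|^2=|\nabla^T\log W|^2+H_f^2$ and $\nabla^T\log W=\nabla^T\log|\nabla b|$, so the chain rule gives (\ref{bochner}). Inequality (\ref{Dpos}) follows from $\frac{H^2}{n-1}+\frac{\lp\nabla f,\nu\rp^2}N\ge\frac{H_f^2}{m-1}$, and is immediate for $N=0$ and $N=\infty$.
\end{proof}

Let $D(t)=\int_{G=t}W^{\beta-1}\D\,e^{-f}$.

\begin{prop}\label{ode}
For $\beta\ge\beta_0$ and any space in $\M$, the function $\Phi$ has a positive convex representative, and as measures on $(0,\infty)$
\begin{equation}\label{key}
\Phi''\ge\beta D+\Big(1-\frac1q\Big)\frac{(\Phi')^2}\Phi .
\end{equation}
\end{prop}

\begin{proof}
Let $U=W^\beta$. Choose smooth convex functions $F_\epsilon$ with $F_\epsilon=0$ on $[0,\epsilon]$ and $F'_\epsilon=1$ on $[2\epsilon,\infty)$. Then $U_\epsilon=F_\epsilon(U)$ is smooth away from the pole. By (\ref{bochner}),
\[
\Delta_fU_\epsilon\ge F_\epsilon'(U)\Delta_fU\ge0 .
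\]
By Proposition \ref{grad}, $U_\epsilon$ is bounded on each set $\{G\le T\}$, uniformly in $\epsilon$.

Let $\eta\in C_c^\infty(s,\infty)$ and $\zeta_j=\chi_j\eta(G)$, with $\chi_j$ from Lemma \ref{cutoff}. Caccioppoli's inequality gives
\[
\int\zeta_j^2|\nabla U_\epsilon|^2d\mu\le4\int U_\epsilon^2|\nabla\zeta_j|^2d\mu\le C,
\]
with $C$ independent of $j$ and $\epsilon$. By Fatou's lemma, $\nabla U$ is square integrable on $\{t_1\le G\le t_2,\ W>0\}$ whenever $0<t_1<t_2<\infty$.

Now test the equation $\Delta_fG=0$ with $\zeta_jU_\epsilon$, and integrate $\zeta_j\Delta_fU_\epsilon$ by parts. The terms containing $\nabla\chi_j$ tend to $0$ by the Cauchy-Schwarz inequality. Letting $j\to\infty$ and then $\epsilon\to0$, we obtain
\begin{align*}
\int\eta'(G)W^2U\,d\mu&=-\int_{W>0}\eta(G)\lp\nabla G,\nabla U\rp d\mu,\\
-\int_{W>0}\eta'(G)\lp\nabla G,\nabla U\rp d\mu&\ge\int_{W>0}\eta(G)\Delta_fU\,d\mu\qquad\text{if }\eta\ge0 .
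\end{align*}
Here $\lp\nabla G,\nabla U\rp=\beta W^{\beta+1}H_f$. By the co-area formula and (\ref{bochner}), these relations say that, as distributions,
\begin{equation}\label{Phiprime}
\Phi'=\beta\int_{G=t}W^\beta H_fe^{-f},\qquad
\Phi''\ge\beta D+\beta(\beta-\beta_0)\int_{G=t}W^{\beta-1}H_f^2e^{-f}.
\end{equation}
So $\Phi$ is convex. By (\ref{growth}), $\Phi(0+)=0$, and hence $\Phi$ is nondecreasing and positive. Finally $(\Phi')^2\le\beta^2\Phi\int_{G=t}W^{\beta-1}H_f^2e^{-f}$ by the Cauchy-Schwarz inequality. This gives (\ref{key}).
\end{proof}

By (\ref{key}) we have $q\psi^{q-1}\psi''\ge\beta D\ge0$, which proves the first half of Theorem \ref{convex}. Since $\psi(0+)=0$, it follows that
\begin{equation}\label{z}
z(t):=\frac{t\Phi'(t)}{\Phi(t)}=q\,\frac{t\psi'(t)}{\psi(t)}\ge q .
\end{equation}

\section{Rotationally symmetric spaces}

Consider $\mathbb R^n$ with $g=dx^2+\phi(x)^2g_{S^{n-1}}$ and $f=f(x)$. The radial and tangential eigenvalues of $\Ric_f^N$ are
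\begin{equation}\label{curv}
-(n-1)\frac{\phi''}\phi+f''-\frac{(f')^2}N,\qquad
-\frac{\phi''}\phi+(n-2)\frac{1-(\phi')^2}{\phi^2}+\frac{f'\phi'}\phi .
\end{equation}
Let $S=|S^{n-1}|\phi^{n-1}e^{-f}$ and suppose that $1/S$ is integrable at infinity. With the pole at the origin,
\begin{equation}\label{radial}
G=\int_x^\infty\frac{dx}S,\qquad \psi(G)=S^{-\beta_0},\qquad \psi'(G)=\beta_0S^{-\beta_0}S'.
\end{equation}
In particular $b$ is proper and $\psi$ does not depend on $\beta$. The level sets are regular and $W$, $H_f$ are constant on them. So (\ref{key}) is an equality, for every $\beta>0$.

Multiplying $g$ and $\mu$ by constants preserves $\M$. It replaces $\psi(t)$ by $c_1\psi(c_2t)$, where $c_1,c_2>0$ can be prescribed.

\begin{lem}\label{model}
There is a function $\psi_0>0$, with $\psi_0(t)=t$ for $t\le1$ and $\psi_0(t)^q\le Ct^{q_n}$ for $t\ge1$, which has the following property. Let $\psi_1$ be smooth, positive and convex on $(0,\infty)$, with $\psi_1(0+)=0$ and $\psi_1(t)=t-t_*$ for $t\ge t_1$. Then for each $T>t_1-t_*$ there is a rotationally symmetric space in $\M$ with
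\[
\psi(t)=\psi_1(t)\ \ (t\le t_*+T),\qquad \psi(t)=T\psi_0\Big(\frac{t-t_*}T\Big)\ \ (t\ge t_*+T).
\]
\end{lem}

\begin{proof}
We first build one space. Fix a smooth concave function $\phi_0$ which equals $x$ near $0$, is constant on $[3,\infty)$, and satisfies $\phi_0''<0$ and $\phi'_0\le\frac12$ on $[1,2]$. Fix a smooth $\omega$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For small $\epsilon>0$ put
\[
\begin{cases}
\phi=\epsilon x+(1-\epsilon)\phi_0,\quad f'=-N\epsilon\omega/\phi&\text{if }N<\infty,\\
\phi=\phi_0,\quad f'=-\epsilon\omega&\text{if }N=\infty.
\end{cases}
\]
We check that both expressions in (\ref{curv}) are nonnegative. On $[0,1]$ this is clear, as $f$ is constant. On $[1,2]$ the terms containing $f$ are $O(\epsilon)$, while $-\phi''/\phi$ has a positive lower bound independent of $\epsilon$. On $[2,\infty)$ the quantity $f''-(f')^2/N$ equals $N\epsilon(\phi'-\epsilon)/\phi^2\ge0$ if $N<\infty$, and $0$ if $N=\infty$. There also $\phi'\le\frac34$ and $f'\phi'\phi=O(\epsilon)$, which takes care of the tangential eigenvalue.

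For $x\ge3$ and $N<\infty$ we have $f=-N\log\phi+\text{const}$. For $x\ge3$ and $N=\infty$, $\phi$ is constant. On any end of one of these two forms, (\ref{radial}) shows that $\psi'$ is a fixed positive multiple of $\phi'$, respectively of $-f'$. So our space has $\psi(t)=\lambda t$ for $t\le t_0:=G|_{x=3}$, with some $\lambda>0$. Let $\psi_0(t)=\psi(t_0t)/(\lambda t_0)$. Its growth is given by (\ref{growth}).

Now we change the end. After rescaling, we may replace the given data by a smooth positive convex function $\tilde\psi$ on $(0,\tilde t+t_0]$, with $\tilde\psi(0+)=0$ and $\tilde\psi=\lambda(t-\tilde t)$ near the right endpoint. Define $x(t)$ and $S$ by
\[
x(\tilde t+t_0)=3,\qquad \frac{dx}{dt}=-\tilde\psi^{-1/\beta_0},\qquad S(x(t))=\tilde\psi(t)^{-1/\beta_0}.
\]
As $\tilde\psi\le Ct$ and $\beta_0\le1$, we have $x\to\infty$ when $t\to0$. For $x\ge3$, recover $\phi$ and $f$ from $S$, keeping the form of the end. They agree with the old functions near $x=3$, so we get a smooth complete space. Its Green's function is $t$ on $\{x\ge3\}$ and is the old one plus $\tilde t$ on $\{x\le3\}$.

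It remains to check the curvature on the end. If $N<\infty$, convexity of $\tilde\psi$ gives $\phi''\le0$ and $0<\phi'\le\epsilon$. The eigenvalues (\ref{curv}) are then
\[
-(m-1)\frac{\phi''}\phi\ge0,\qquad -\frac{\phi''}\phi+\frac{(n-2)-(m-2)(\phi')^2}{\phi^2}\ge0 .
\]
If $N=\infty$, convexity gives $f''\ge0$, and the eigenvalues are $f''$ and $(n-2)/\phi^2$.
\end{proof}

To prove the second half of Theorem \ref{convex}, cut off the second derivative of the given function beyond $T_0$, divide by the final slope, apply Lemma \ref{model} with $T$ large, and rescale.

For $y\ge1$ take $t_*=1-1/y$, and choose $\psi_1$ as in Lemma \ref{model} with $t_1<1$ and $\psi_1$ linear near $0$. Call the resulting spaces $M_{y,T}$, $T\ge2$. On them $\psi$ is affine near $t=1$ and $z(1)=qy$. Also $\psi(s)=\psi(1)(1+y(s-1))$ for $1\le s\le t_*+T$. If $p$ is admissible, then $\int_{t_*+T}^\infty s^{-\Gamma-1}\Phi\,ds\le CT^{q-\Gamma}$. Hence
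\begin{equation}\label{limitJ}
\lim_{T\to\infty}\frac1{\Phi(1)}\int_1^\infty s^{-\Gamma-1}\Phi(s)\,ds=J(y).
\end{equation}

\section{Monotonicity for $\Ric_f^N\ge0$}

Put $\kappa=k-2$, $t=r^{-\kappa}$, $\theta=t\frac d{dt}$ and $a=\alpha/\kappa$. Then $r\frac d{dr}=-\kappa\theta$ and $W=\kappa b^{1-k}|\nabla b|$. By the co-area formula,
\begin{equation}\label{AV}
A(r)=\kappa^{-1-\beta}t^{-\gamma}\Phi(t),\qquad V(r)=\kappa^{-2-\beta}t^{-\gamma}I(t),
\end{equation}
where $I(t)=\int_1^\infty s^{-\Gamma-1}\Phi(ts)\,ds$ satisfies $(\theta-\Gamma)I=-\Phi$. Therefore
\begin{equation}\label{Q}
r(A-\alpha V)'=\kappa^{-\beta}t^{-\gamma}Q(t),\qquad Q=-\theta\Phi+(\gamma-a)\Phi+a\sigma I .
\end{equation}
For $\gamma_1,\gamma_2\in\mathbb R$ let
\[
P_{\gamma_1,\gamma_2}(z)=(z-\gamma_1)(z-\gamma_2)-\frac{z(z-q)}q .
\]
When $\beta\ge\beta_0$, inequality (\ref{key}) can be rewritten as
\begin{equation}\label{linear}
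(\theta-\gamma_1)(\theta-\gamma_2)\Phi\ge\beta t^2D+P_{\gamma_1,\gamma_2}(z(t))\,\Phi .
\end{equation}
On the spaces of Section 4 this is an equality for all $\beta>0$. In particular, on $M_{y,T}$,
\begin{equation}\label{atone}
(\theta-\gamma_1)(\theta-\gamma_2)\Phi\big|_{t=1}=P_{\gamma_1,\gamma_2}(qy)\,\Phi(1).
\end{equation}
The leading coefficient of $P_{\gamma_1,\gamma_2}$ is $1-1/q$. So if this polynomial is nonnegative on $[q,\infty)$, then $\beta\ge\beta_0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=3k-p-l-2$, $\rho=\beta\frac{k-1}{k-2}$ and $\lambda=\frac{l-k}{k-2}$. Then $\gamma=\rho-\lambda$ and $\gamma':=\Gamma-a=\rho-1+\lambda$ do not depend on $p$. Write $P=P_{\gamma,\gamma'}$. We claim that the monotonicity in the theorem is equivalent to $P\ge0$ on $[q,\infty)$.

Suppose that $P\ge0$ on $[q,\infty)$, so that $\beta\ge\beta_0$. From (\ref{Q}),
\[
(\theta-\Gamma)Q=-(\theta-\gamma)(\theta-\gamma')\Phi .
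\]
Convexity gives $0\le t\Phi'(t)\le\Phi(2t)$, so $t^{-\Gamma}Q\to0$ as $t\to\infty$ by (\ref{growth}). Integrating (\ref{linear}) and using (\ref{z}), we get
\[
t^{-\Gamma}Q(t)\ge\beta\int_t^\infty s^{1-\Gamma}D(s)\,ds=\beta\int_{G\ge t}G^{1-\Gamma}W^\beta\D\,d\mu .
\]
Since $G^{1-\Gamma}W^\beta=\kappa^\beta b^{2-p}|\nabla b|^\beta$ and $t^{\Gamma-\gamma}=r^{p-l}$, this is (\ref{first}).

Suppose instead that $P(qy)<0$ for some $y\ge1$. On $M_{y,2}$ let $p\to-\infty$, so that $\Gamma\to\infty$. The function $\Phi$ is smooth and has polynomial growth, so Taylor expansion in $\log s$ gives, at $t=1$,
\[
I=\Gamma^{-1}\Phi+\Gamma^{-2}\theta\Phi+\Gamma^{-3}\theta^2\Phi+O(\Gamma^{-4}).
\]
Insert this in (\ref{Q}), with $a=\Gamma-\gamma'$ and $\sigma=\Gamma-\gamma$. By (\ref{atone}) we find $\Gamma Q(1)\to P(qy)\Phi(1)<0$. This proves the claim.

Now
\[
P(z)=\Big(1-\frac1q\Big)z^2-2(\rho-1)z+\rho(\rho-1)+\lambda(1-\lambda),\qquad P'(q)=2(q-\rho)=-\frac{2\tau}\kappa .
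\]
We may assume $q\ge1$. If $k\ge m$, then $\tau\le0$ and $P$ is nondecreasing on $[q,\infty)$. Since $\kappa^2P(q)=(l-k-\tau)(2k-2-\tau-l)$, we obtain (\ref{range1}). If $k<m$, then $P'(q)<0$. So we need $q>1$, and then
\[
\min_{z\ge q}P=\lambda(1-\lambda)-\frac{(\rho-1)(\rho-q)}{q-1}.
\]
Multiplying by $\kappa^2$ gives (\ref{range2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $F(y)=\gamma-qy+a(\sigma J(y)-1)$. We first show that the monotonicity is equivalent to $F\ge0$ on $[1,\infty)$.

On $M_{y,T}$ we have $Q(1)/\Phi(1)\to F(y)$ by (\ref{limitJ}), so the condition is necessary. Conversely, assume it holds. Since $0<J(y)\le y^qJ(1)$, letting $y\to\infty$ shows that $q\ge1$ and $a\sigma>0$. Take any space in $\M$, a point $t$ at which $\psi$ is differentiable, and $y=z(t)/q\ge1$. By convexity,
\[
\psi(ts)\ge\psi(t)\big(1+y(s-1)\big)\qquad(s\ge1).
\]
Thus $I(t)\ge J(y)\Phi(t)$, and $Q(t)\ge F(y)\Phi(t)\ge0$.

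It remains to solve $F\ge0$ when $q\ge1$ and $a\sigma>0$. If $\sigma<0$, that is $l<p$, it reads $\alpha\le-\alpha_*$. Let $\sigma>0$ and $a>0$, and note that
\begin{equation}\label{qgamma}
q-\gamma=\frac{l-k-\tau}\kappa .
\end{equation}
If $\gamma>q$, take $y=\gamma/q$. Bernoulli's inequality $1+y(s-1)<s^y$ gives $J(y)<1/\sigma$, so $F(y)<0$. If $\gamma\le q$, then automatically $\sigma\ge\Gamma-q>0$, and
\[
\sigma J(y)>\sigma J(1)=\frac\sigma{\Gamma-q}\ge1\qquad(y>1).
\]
So in this case $F\ge0$ reads $\alpha\ge\alpha_*$.

In both cases $\alpha_*>0$. The quotient defining $\alpha_*$ is bounded as $y\to\infty$, because $J(y)\ge cy^q$. It is bounded near $y=1$ if $\gamma\neq q$. If $\gamma=q$, then $\sigma J(1)=1$, and since $J$ is convex the supremum equals $q/(\sigma J'(1))=\sigma+1$. Thus $\alpha_*=\kappa(\sigma+1)=k+l-p-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
By (\ref{qgamma}), $l\ge k+\tau$ means $\gamma\le q$. In this case $t^{-\gamma}\Phi$ is nondecreasing in $t$ by (\ref{z}), and hence so is $t^{-\gamma}I$. By (\ref{AV}), $A$ and $V$ are nonincreasing in $r$. If $\gamma>q$, then on $M_{1,2}$ both $A$ and $V$ are at least $c\,t^{q-\gamma}$ for small $t$. So they tend to infinity with $r$.

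For $z\ge q\ge\gamma$ we have
\[
P_{\gamma,\gamma-1}(z)\ge P_{q,q-1}(z)=\Big(1-\frac1q\Big)(z-q)^2 .
\]
The function $E=t^{1-\gamma}(\theta-\gamma)\Phi$ is nonnegative, and (\ref{linear}) gives $E'\ge\beta t^{2-\gamma}D$. Hence
\[
E(t)\ge\beta\int_{G\le t}G^{2-\gamma}W^\beta\D\,d\mu .
\]
This is (\ref{Aprime}), because $A'=-\kappa^{-\beta}r^{k-3}E$ and $G^{2-\gamma}W^\beta=\kappa^\beta b^{4-k-l}|\nabla b|^\beta$.

Finally let $q<1$ and $\gamma=q$. On $M_{2,2}$ we have $E=0$ for small $t$, and
\[
E'=\beta t^{2-q}D+\Big(1-\frac1q\Big)(z-q)^2t^{-q}\Phi .
\]
The last term is nonpositive, and negative near $t=1$. So (\ref{Aprime}) fails near $r=1$.
\end{proof}

The second family of monotone quantities in \cite[Theorem 4.6]{SWW} is settled in the same way.

\begin{prop}
Let $c,d\in\mathbb R$, $\gamma_1=\gamma+d/\kappa$ and $\gamma_2=\gamma_1+(c-1)/\kappa$. Then $r^c(r^dA)'$ is nondecreasing on every space in $\M$ if and only if $P_{\gamma_1,\gamma_2}\ge0$ on $[q,\infty)$.
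\end{prop}

\begin{proof}
By (\ref{AV}), $r\big(r^c(r^dA)'\big)'=\kappa^{1-\beta}t^{-\gamma_2}(\theta-\gamma_2)(\theta-\gamma_1)\Phi$ as distributions. Apply (\ref{linear}), (\ref{z}) and (\ref{atone}).
\end{proof}

\section{Monotonicity for $\Ric_f\ge0$}

For $N=\infty$ we have $\beta_0=1$ and $q=\tau=\beta$, and the results above take the following form.

\begin{coro}\label{infty}
Consider all $f$-nonparabolic spaces of dimension $n$ with $\Ric_f\ge0$.

(1) $A-(3k-p-l-2)V$ is nondecreasing on all of them, for all admissible $p$, if and only if $\beta>1$ and
\[
(l-k)(2k-2-l)\ge\beta k-\frac{\beta(\beta-2)}{\beta-1}.
\]

(2) For $\beta\ge1$, the function $t\mapsto\int_{G=t}|\nabla\log G|^\beta|\nabla G|e^{-f}$ is nondecreasing. For $l=k+\beta$, any $k>2$ and any admissible $p$, the function $A-(2k+\beta-p-2)V$ is nondecreasing in $r$.

(3) If $k=l>p$, there are no $\alpha\in\mathbb R$ and $\beta>0$, with $p$ admissible, for which $A-\alpha V$ is nondecreasing on all of them.
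\end{coro}

The condition in \cite[Theorem 6.1]{SWW} is $\beta\ge2$ and $(l-k)(2k-2-l)\ge\beta k$. By (1), it is optimal for $\beta=2$ and for no other $\beta$. Part (3) extends the failure of monotonicity for $k=l=n$ which \cite{SWW} observed on the Bryant soliton.

We close by showing that $A$ itself need not be monotone when $\beta$ is small. The idea of exploiting a cubic term of either sign comes from Wolff's work on harmonic measure \cite{Wo}; see also \cite{LVV}.

\begin{ex}\label{small}
For each $n\ge6$ there is $\beta_1>0$ with the following property. For all $0<\beta<\beta_1$, $k>2$ and $l\in\mathbb R$, there is a nonparabolic $M^n$ with $\Ric\ge0$, $f=0$ and $b$ proper, on which $A'(r)>0$ for some $r$.
\end{ex}

\begin{proof}
Let $T^2$ be a flat hexagonal torus. Its first eigenspace is spanned by $e^{\pm i\xi_j\cdot v}$, $j=1,2,3$, where $\xi_1+\xi_2+\xi_3=0$. Let $\Sigma$ be the quotient of $T^2\times T^{n-5}$ by the free involution $(v,w)\mapsto(-v,w+w_0)$, with $w_0$ of order two. Take the flat torus $T^{n-5}$ so small that the eigenspace of the first positive eigenvalue $\lambda_1$ of $\Sigma$ is spanned by the functions $\cos(\xi_j\cdot v)$.

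Let $\Pi_\lambda$ be the kernel of the projection onto the $\lambda$-eigenspace. Choose $y_0=[v_0,0]\in\Sigma$ with $\xi_1\cdot v_0=\xi_2\cdot v_0=2\pi/3$. Then $\varphi=\Pi_{\lambda_1}(y_0,\cdot)$ is a negative multiple of $\sum_j\cos(\xi_j\cdot v)$. The cube of this sum has mean $3/2$, so $\int_\Sigma\varphi^3<0$.

For $0\le\delta\le\frac12$ let $X_\delta$ be $\mathbb R^3$ with the metric $dx^2+\phi^2g_{S^2}$, where $\phi=\delta x+(1-\delta)\phi_0$ and $\phi_0$ is as in Lemma \ref{model}. For $\delta>0$, the product $X_\delta\times\Sigma$ is nonparabolic and has $\Ric\ge0$. Its Green's function with pole $(0,y_0)$ is
\[
G_\delta=\frac{g_0(x)}{|\Sigma|}+\sum_{\lambda>0}g_\lambda(x)\Pi_\lambda(y_0,y),
\]
where $g_\lambda$ is the Green's function of $\Delta-\lambda$ on $X_\delta$. For $x\ge3$ we have $g_0=1/(4\pi\delta\phi)$. For $\lambda>0$, the function $\phi g_\lambda$ is the decaying solution of $u''=(\lambda+\phi''/\phi)u$ with $u(0)=1/4\pi$. So for $x\ge3$ it equals $e^{-\sqrt\lambda x}$ times a positive constant, which depends continuously on $\delta\in[0,\frac12]$. Also $g_\lambda(3)\le g_{\lambda_1}(3)$. Hence, as $\delta\to0$, we have $g_0(3)\to\infty$ and
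\[
G_\delta-\frac{g_0(3)}{|\Sigma|}\longrightarrow u_0=-c_0(x-3)+\sum_{\lambda>0}c_\lambda e^{-\sqrt\lambda x}\Pi_\lambda(y_0,y)
\]
smoothly on compact subsets of $\{x>3\}$, with $c_0>0$ and $c_\lambda>0$. The limit metric there is a product.

For large $R$, the equation $u_0=-c_0(R-3)$ defines near $x=R$ a graph $\Lambda=\{x=R+\eta(y)\}$. Here $\eta=\epsilon\varphi+o(\epsilon)$ in $C^2$, with $\epsilon=c_{\lambda_1}e^{-\sqrt{\lambda_1}R}/c_0$. The mean curvature of $\Lambda$ is $H=-\operatorname{div}\big(\nabla\eta/\sqrt{1+|\nabla\eta|^2}\big)$. Up to the constant area of the $S^2$ factor, two integrations by parts give
\begin{align*}
\int_\Lambda H&=-\frac12\int_\Sigma\Delta\eta\,\log(1+|\nabla\eta|^2)
=\frac{\lambda_1\epsilon^3}2\int_\Sigma\varphi|\nabla\varphi|^2+o(\epsilon^3)\\
&=\frac{\lambda_1^2\epsilon^3}4\int_\Sigma\varphi^3+o(\epsilon^3).
\end{align*}
Fix $R$ so large that this is negative. Then choose $\beta_1>0$ so that $\int_\Lambda|\nabla u_0|^\beta H<0$ for $0<\beta<\beta_1$.

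For small $\delta$, the function $G_\delta$ takes the value $t_\delta=g_0(3)/|\Sigma|-c_0(R-3)$ on a graph which converges smoothly to $\Lambda$. This graph separates the pole from infinity, so by the maximum principle it is the whole level set. At a regular compact level set, the first formula in (\ref{Phiprime}) holds for every $\beta>0$, by the divergence theorem. Thus $\Phi'(t_\delta)$ tends to a negative number, while $\Phi(t_\delta)$ stays bounded and $t_\delta\to\infty$. So $(\theta-\gamma)\Phi<0$ at $t_\delta$ for small $\delta$. By (\ref{AV}), $A'>0$ at the corresponding $r$.
\end{proof}

\end{document}
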